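\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Abelianization for quadratic counts]{An abelianization formula for quadratic counts in geometric invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{amplification}[theorem]{Amplification}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{/\!\!/}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
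\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Martin's formula computes integrals on a geometric invariant theory quotient $X\dd G$ from integrals on the quotient by a maximal torus $T$. We prove such a formula for the integrals of quadratic enumerative geometry, which take values in the Grothendieck--Witt ring of the ground field. It holds for every connected reductive group over a field of characteristic zero, and it allows finite stabilizers. The order of the Weyl group is replaced by the quadratic Euler characteristic of $G/T$, which is in general a zero divisor. We show that the formula persists when $T$ is enlarged to its normalizer, where the constant becomes a unit. A quadratic count on $X\dd G$ is therefore determined, torsion included, by the torus quotient and its Weyl group action.
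\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Earlier work}
Quotients by a torus are much easier to understand than quotients by a reductive group $G$, and it is an old strategy to reduce the second to the first. Ellingsrud and Str\o mme \cite{ES} did this for Chow rings, and Brion \cite{Bri} for equivariant cohomology. For intersection numbers the reduction is Martin's formula \cite{Mar}:
\begin{equation}\label{martin}
\int_{X\dd T}\alpha\cdot e(\fg/\ft)=|W|\int_{X\dd G}\alpha .
\end{equation}
Here $T\subseteq G$ is a maximal torus with Weyl group $W$, the class $\alpha$ is $G$-equivariant, and $e$ is the Euler class. Harada and Landweber \cite{HL} treated topological $K$-theory, and Maddock \cite{Mad} proved \eqref{martin} for Chow groups over any field.

Quadratic enumerative geometry refines intersection numbers over a field $k$ to elements of the Grothendieck--Witt ring $\GW(k)$. The rank of such an element is the classical count, its signatures are signed counts of real solutions, and its remaining invariants record arithmetic information. Many of the known counts take place on GIT quotients. Examples are the counts of linear spaces on hypersurfaces by Kass and Wickelgren \cite{KW}, Levine \cite{Lev1}, and Bachmann and Wickelgren \cite{BW}. The count of twisted cubics by Levine and Pauli \cite{LP} also passes through such a quotient.

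Split tori are of little use in this theory, because the Euler class of a line bundle is hyperbolic. Levine's localization theorem \cite{Lev2} uses instead the normalizer of the torus of $SL_2$. It needs an auxiliary action on the space of solutions, and it holds after inverting an integer. There is also a splitting principle that reduces the structure group $G$ to the normalizer $N$ of $T$; see Levine \cite{Lev1}, Joshua and Pelaez \cite{JP}, and Ananyevskiy \cite{Ana}. That principle leads from $X\dd G$ to the space $X^{ss}_G/N$, which is not proper. It does not reach the compactification $X\dd N$, whose boundary consists of $G$-unstable points.

\subsection*{The problem}
We ask whether a quadratic count on $X\dd G$ can be computed on the torus quotient. For real Grassmannians there is such a computation, due to Finashin and Kharlamov \cite{FK}. As far as we know, no general formula has been available, even for signatures.

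One cannot expect to deduce a formula from its real and complex versions. The integrality theorem of \cite{BW} permits this only in the presence of a smooth proper model over $\mathbb Z[\frac12]$, and in general $\GW(k)$ has torsion that is invisible over $\R$ and $\C$. The same torsion would be lost on dividing by $|W|$, so a complete answer must avoid that denominator.

\subsection*{Main results}
Throughout, $k$ has characteristic zero and $G$ is a connected reductive group over $k$, with a maximal torus $T$ that need not be split. Let $X$ be a smooth equidimensional $G$-variety, projective over an affine variety, with a $G$-linearized ample line bundle $\cL$. We assume:
\begin{itemize}
\item[$(\ast)$] the space $\Gamma(X,\OO)^T$ is finite-dimensional, and $T$ acts on $X^{ss}_T$ with finite stabilizers.
\end{itemize}
The first condition is automatic if $X$ is projective; it is there to admit vector spaces. Neither condition depends on the choice of $T$.

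We regard all quotients as stacks. A \emph{quadratic class} is a perfect complex with a non-degenerate symmetric pairing into the dualizing complex. On a smooth proper Deligne--Mumford stack it has an integral in $\GW(k)$, given by Serre duality (Definition \ref{def-integral}). The quadratic Euler numbers of vector bundles are integrals of this kind. Our main theorem is proved in \S\ref{sec-cobordism}.

\begin{theorem}\label{main}
Let $H\subseteq G$ be a closed subgroup whose identity component is the centralizer of a torus. For every quadratic class $F$ on $[X/G]$,
$$\int_{X\dd H}F\otimes e(\fg/\fh)=\chi_c(G/H)\cdot\int_{X\dd G}F\qquad\text{in }\GW(k),$$
where $\chi_c$ is the compactly supported quadratic Euler characteristic.
\end{theorem}

The case $H=T$ is the direct analogue of \eqref{martin}, since $\chi_c(G/T)$ has rank $|W|$. The constant now depends on the rational form of $T$, as we illustrate in \S\ref{sec-examples}. The case $H=N$ removes the denominator.

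\begin{corollary}\label{normalizer}
For every quadratic class $F$ on $[X/G]$,
$$\int_{X\dd G}F=\chi_c(G/N)^{-1}\int_{X\dd N}F\otimes e(\fg/\ft)\qquad\text{in }\GW(k).$$
\end{corollary}

Indeed, $G/N$ has even dimension, so $\chi_c(G/N)$ is its $\A^1$-Euler characteristic \cite{LPS}, and Ananyevskiy \cite{Ana} has shown that this is a unit. Since $X\dd N=[(X\dd T)/W]$, the integral on the right is the Serre duality form on the $W$-invariant part of $H^*(X\dd T,F\otimes e(\fg/\ft))$, with its values scaled by $1/|W|\in k^\times$. Such a rescaling is multiplication by a unit of $\GW(k)$, so nothing is lost.

The formula extends to all connected reductive subgroups of maximal rank. One of these is $SL_2^n\subseteq Sp_{2n}$, which plays the part of a maximal torus in Witt theory.

\begin{amplification}\label{amp}
Let $H\subseteq G$ be a connected reductive subgroup containing $T$, and let $N_H=N\cap H$. For every quadratic class $F$ on $[X/G]$,
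$$\int_{X\dd H}F\otimes e(\fg/\fh)=\frac{\chi_c(G/N_H)}{\chi_c(H/N_H)}\int_{X\dd G}F\qquad\text{in }\GW(k).$$
\end{amplification}

Martin's proof uses the moment map, which has no counterpart over a general field. We use an algebraic cobordism. We degenerate $G/H$ to a cone, in the manner of Borho and Kraft \cite{BK}, choosing the cone so that its product with $X$ has no semi-stable points with infinite stabilizer. The quotient of this family joins $X\dd H$ to a bundle over $X\dd G$ whose fibre is a compactification of $G/H$. The argument by which Thom proved the cobordism invariance of the signature \cite{Thom} then compares the two integrals. The same argument shows that the boundary of the compactification contributes nothing to the Witt class.

\section*{Notation}

\noindent Groups and quotients
\begin{itemize}
\item $\bar k$ is an algebraic closure of $k$, and $\fg,\fh,\fs,\ft$ are the Lie algebras of $G,H,S,T$.
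\item For a reductive subgroup $H$, the locus $X^{ss}_H$ consists of the points at which some $H$-invariant section of a positive power of $\cL$ is non-zero. We write $X\dd H=[X^{ss}_H/H]$.
\item For an affine $G$-variety $R$, we write $(X\times R)^{ss}$ for the $G$-semi-stable locus of the pull-back of $\cL$.
\item Pull-backs of equivariant complexes are left out of the notation.
\end{itemize}

\noindent Quadratic forms
\begin{itemize}
\item $\langle a\rangle$ is the form $(x,y)\mapsto axy$ on $k$, and $h=\langle1\rangle+\langle-1\rangle$.
\item $\Witt(k)=\GW(k)/\mathbb Zh$ is the Witt ring. An element of $\GW(k)$ is determined by its rank and its Witt class.
\item $\omega_\cX$ is the determinant of the cotangent complex of a smooth stack $\cX$, shifted by $[\dim\cX]$.
\item $\chi(\cX,F)\in\mathbb Z$ is the Euler characteristic of a complex, and $\chi_{\rm top}$ is the topological Euler characteristic.
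\end{itemize}

\section{Quadratic integrals}\label{sec-integrals}

This section defines the integrals and proves two rules for them, one for fibre bundles and one for cobordisms. The facts (D1)--(D3) about duality that we use are stated in the appendix.

\subsection{Definitions}

\begin{definition}\label{def-integral}
A \emph{quadratic class} on a smooth stack $\cX$ is a perfect complex $F$ with a symmetric pairing $F\otimes F\to\omega_\cX$ in the derived category that identifies $F$ with $F^\vee\otimes\omega_\cX$. Suppose that $\cX$ is proper and Deligne--Mumford. By (D1), the trace gives a non-degenerate symmetric form on $H^0(\cX,F)$ and a perfect pairing of $H^i(\cX,F)$ with $H^{-i}(\cX,F)$. We define
$$\int_\cX F\in\GW(k)$$
to be the element of rank $\chi(\cX,F)$ whose Witt class is that of $H^0(\cX,F)$.
\end{definition}

The \emph{Euler class} of a vector bundle $E$ of rank $r$ is the complex
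$$e(E)=\bigoplus_{j=0}^r\Lambda^jE^\vee[j],$$
with the wedge pairing into $\det E^\vee[r]$. If $q:\cX'\to\cX$ is smooth and representable and $F$ is a quadratic class on $\cX$, then $F\otimes e(T_q)$ is a quadratic class on $\cX'$. The morphism $[X/H]\to[X/G]$ has relative tangent bundle $\fg/\fh$, so the left side of Theorem \ref{main} makes sense once we know that $X\dd H$ is proper and Deligne--Mumford. We will see this in \S\ref{subsec-construction}.

Suppose that $\cX$ is a smooth proper scheme of dimension $r$, and that we are given a line bundle $\Lambda$ with an isomorphism $\Lambda^{2}\cong\det E\otimes\det\Omega_\cX$. Then $e(E)\otimes\Lambda$ is a quadratic class. Its integral is the quadratic Euler number of $E$, which is the sum of the local indices of any section with isolated zeros \cite[Thm.~1.1]{BW}.

We will need the following description of $\chi_c$.

\begin{theorem}[\cite{LR,AM}]\label{measure}
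There is a ring homomorphism $\chi_c:K_0(\mathrm{Var}_k)\to\GW(k)$ from the Grothendieck ring of varieties such that $\chi_c(Z)=\int_Ze(T_Z)$ for every smooth projective variety $Z$. The rank of $\chi_c$ is $\chi_{\rm top}$.
\end{theorem}

\subsection{Fibre bundles}
For a smooth projective $G$-variety $Z$, put
$$\cZ=[(X^{ss}_G\times Z)/G].$$
This is a bundle over $X\dd G$ with fibre $Z$. Both stacks are proper and Deligne--Mumford, by Proposition \ref{finite} with $R$ a point.

\begin{lemma}\label{fibre}
Let $F$ be a quadratic class on $[X/G]$. Then
$$\int_\cZ F\otimes e(T_Z)=\chi_c(Z)\int_{X\dd G}F.$$
If $D\subset Z$ is a $G$-stable divisor with simple normal crossings, then also
$$\sum_j(-1)^j\chi\bigl(\cZ,F\otimes\Omega^j_Z(\log D)\bigr)=\chi_{\rm top}(Z\setminus D)\,\chi(X\dd G,F).$$
\end{lemma}
\begin{proof}
The spaces $H^i(Z,\Omega^j_Z(\log D))$ are the graded pieces of the Hodge filtration on the de Rham cohomology of $Z\setminus D$ \cite[3.2.13]{Del}. The connected group $G$ therefore acts trivially on them. Representations of $G$ are semisimple, so every complex of representations is the sum of its cohomology groups, and morphisms in the derived category are determined by their effect on cohomology.

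The morphism $\pi:\cZ\to X\dd G$ is a flat base change of $[Z/G]\to BG$. It follows that
$$R\pi_*\Omega^j_Z(\log D)=\bigoplus_iH^i(Z,\Omega^j_Z(\log D))\otimes_k\OO[-i].$$
The projection formula now gives the second equality.

Take $D=\emptyset$. By (D3), the isomorphism
$$H^*(\cZ,F\otimes e(T_Z))\cong H^*(X\dd G,F)\otimes H^*(Z,e(T_Z))$$
respects the pairings. In degree zero, the right side is the orthogonal sum of $H^0\otimes H^0$ and the hyperbolic space $\bigoplus_{i\ne0}H^i\otimes H^{-i}$. Hence Witt classes multiply, as do ranks.
\end{proof}

\subsection{Reciprocity}

\begin{lemma}\label{reciprocity}
Let $\cY$ be a smooth proper Deligne--Mumford stack, and let $p:\cY\to\cX$ be a smooth representable morphism of relative dimension one to a smooth stack. Let $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_m$ be a divisor in $\cY$ that is \'etale over $\cX$. Suppose that $\Omega_p(\Delta)$ has a nowhere vanishing section $\eta$ with constant residue $a_i\in k^\times$ along $\Delta_i$. Then every quadratic class $Q$ on $\cX$ satisfies
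$$\sum_i\langle a_i\rangle\int_{\Delta_i}Q=0\qquad\text{in }\Witt(k).$$
\end{lemma}
\begin{proof}
We have $\omega_\cY=p^*\omega_\cX\otimes\Omega_p[1]$, and $\eta$ identifies $\Omega_p$ with $\OO(-\Delta)$. The Serre dual of $Q$ on $\cY$ is therefore $Q(-\Delta)[1]$. By (D1), the outer terms of the exact sequence
$$H^0(\cY,Q)\xrightarrow{\ \rho\ }H^0(\Delta,Q)\xrightarrow{\ \partial\ }H^1(\cY,Q(-\Delta))$$
are dual to each other.

Let $b_i$ be the form on $H^0(\Delta_i,Q)$, and let $b$ be the orthogonal sum of the forms $a_ib_i$. Under the trivialization $\eta$, the residue map $\Omega_p(\Delta)\to\OO_\Delta$ is restriction followed by multiplication by $a_i$ on $\Delta_i$. Thus (D2) gives
$$\langle x,\partial y\rangle=\pm\, b(\rho x,y),$$
with a sign independent of $x$ and $y$. Consequently $(\operatorname{im}\rho)^\perp=\ker\partial=\operatorname{im}\rho$. A non-degenerate form with a subspace equal to its own orthogonal has Witt class zero.
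\end{proof}

\section{Stability on products}\label{sec-stability}

In this section we single out affine $G$-varieties that can be multiplied with $X$ without creating infinite stabilizers on the semi-stable locus. This is where the hypothesis on $T$-stabilizers is used.

\subsection{Central varieties}
For a one-parameter subgroup $\lambda$ of $G_{\bar k}$, let $M_\lambda$ be its centralizer, and let $S_\lambda$ be the identity component of the centre of $M_\lambda$. The group $M_\lambda$ is connected and reductive, and the torus $S_\lambda$ contains the image of $\lambda$.

\begin{definition}
An affine $G$-variety $R$ is \emph{central} if, for every $\lambda$, each point of $R(\bar k)$ fixed by $\lambda$ is fixed by $S_\lambda$.
\end{definition}

\begin{lemma}\label{central}
Every closed $G$-stable subvariety of $\fg^{\oplus m}\oplus k$ is central. If $R'\to R$ is a finite surjective equivariant morphism and $R'$ is central, then $R$ is central.
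\end{lemma}
\begin{proof}
The vectors of $\fg$ fixed by $\lambda$ form the Lie algebra of $M_\lambda$, on which $S_\lambda$ acts trivially. This proves the first claim. For the second, let $y\in R(\bar k)$ be fixed by $\lambda$. The connected group $\G_m$ fixes each of the finitely many points above $y$. These points are then fixed by $S_\lambda$, and hence so is $y$.
\end{proof}

\subsection{Finite stabilizers}

\begin{proposition}\label{finite}
If $R$ is central, then $G$ acts on $(X\times R)^{ss}$ with finite stabilizers. The stack $[(X\times R)^{ss}/G]$ is Deligne--Mumford and is proper over $\Spec\Gamma(X\times R,\OO)^G$.
\end{proposition}
\begin{proof}
We may work over $\bar k$. Suppose that some semi-stable point has an infinite stabilizer. Its orbit closure contains a point $(x,y)$ whose orbit is closed in the semi-stable locus. The stabilizer of $(x,y)$ is again infinite, and it is reductive by Matsushima's criterion. So $(x,y)$ is fixed by a non-trivial one-parameter subgroup $\lambda$. Choose a maximal torus $T'$ of $M_\lambda$. It is a maximal torus of $G$ and contains $S_\lambda$.

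Take a $G$-invariant section of some $\cL^n$, with $n>0$, that is non-zero at $(x,y)$, and restrict it to $X\times\{y\}$. Since $R$ is central, the restriction is $S_\lambda$-invariant. Some $T'$-weight component $s$ of the restriction is non-zero at $x$, and its weight $\mu$ is trivial on $S_\lambda$.

Let $s'$ be the product of the translates of $s$ by representatives of the Weyl group of $(M_\lambda,T')$. Its weight $\sum_ww\mu$ is trivial on $S_\lambda$. Being Weyl invariant, this weight also vanishes on the coroots of $M_\lambda$. It is therefore zero, and $s'$ is $T'$-invariant. No factor of $s'$ vanishes identically on the irreducible variety $M_\lambda x$, so $s'$ does not either. Thus $M_\lambda x$ contains a $T'$-semi-stable point. But $\lambda$ fixes every point of $M_\lambda x$, and this contradicts $(\ast)$.

Every semi-stable point is therefore properly stable, and the action is proper \cite[Cor.~2.5]{GIT}. So the quotient stack is Deligne--Mumford and proper over its coarse space. The coarse space is the GIT quotient, which is projective over the spectrum of the invariant functions.
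\end{proof}

\section{A cobordism between the quotients}\label{sec-cobordism}

The purpose of this section is to prove Theorem \ref{main}. We construct the cobordism first, and then compare Witt classes and ranks in turn. Write $L$ for the identity component of $H$ and $S$ for the identity component of the centre of $L$. Then $L$ is the centralizer of $S$, and the finite \'etale group $\Pi=H/L$ acts on $\fs$.

\subsection{Construction}\label{subsec-construction}

\begin{lemma}\label{cone}
There is a finitely generated graded domain $B=\bigoplus_{j\ge0}B_j$ with a $G$-action, generated by $B_1$ over $B_0=k$, and an invariant element $t\in B_1$, with the following properties.
\begin{enumerate}
\item The cone $C=\Spec B$ is central.
\item There is a graded equivariant isomorphism $B[t^{-1}]\cong k[G/H][t^{\pm1}]$.
\item The ring $\Gamma(X\times C,\OO)^G$ is a finite $k[t]$-module.
\end{enumerate}
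\end{lemma}
\begin{proof}
Let $G$ act on $\Hom(\fs,\fg)$ through $\fg$. The inclusion $\fs\subseteq\fg$ has stabilizer $L$, so it defines a morphism $G/L\to\Hom(\fs,\fg)$. This morphism is a closed immersion. Indeed, a general $a\in\fs$ has centralizer $L$, and evaluation at $a$ maps $G/L$ isomorphically onto the orbit of $a$, which is closed because $a$ is semisimple. The action of $\Pi$ on $\fs$ gives an action on $\Hom(\fs,\fg)$ that commutes with $G$. It restricts to right multiplication on $G/L$, with quotient $G/H$.

Let $C'\subseteq\Hom(\fs,\fg)\oplus k$ be the closure of the cone over $G/L\times\{1\}$, and let $\tau$ be the last coordinate. For sufficiently divisible $n$, the ring
$$B=\bigoplus_{j\ge0}k[C']_{nj}^{\Pi}$$
is generated by its piece with $j=1$. Put $t=\tau^n$. The morphism $C'\to C$ is the quotient by $\Pi\times\mu_n$, so (1) follows from Lemma \ref{central}. Property (2) follows from the equality $k[C'][\tau^{-1}]=k[G/L][\tau^{\pm1}]$.

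For (3), division by $t^j$ identifies the spaces $(\Gamma(X,\OO)\otimes B_j)^G$ with an increasing sequence of subspaces of
$$\bigl(\Gamma(X,\OO)\otimes k[G/H]\bigr)^G=\Gamma(X,\OO)^H.$$
This space is finite-dimensional by $(\ast)$, since $H$ contains a maximal torus of $G$. So the sequence stabilizes.
\end{proof}

The projective variety $\Proj B$ contains $G/H$ as the locus $t\neq0$. By functorial resolution of singularities \cite[Ch.~3]{Kol}, there is a smooth projective $G$-variety $Z$ with an equivariant birational morphism $Z\to\Proj B$ that is an isomorphism over $G/H$, such that
$$D=Z\setminus(G/H)=D_1\cup\dots\cup D_m$$
is a divisor with simple normal crossings. Each $D_i$ is $G$-stable, because $G$ is connected.

Let $\cM$ be the pull-back of $\OO(1)$ to $Z$, and let $\sigma$ be the section of $\cM$ given by $t$. Its zero set is $D$. Let $E$ be the total space of $\cM^{-1}$, and let $v$ be the tautological section of $\cM^{-1}$ on $E$. The natural morphism $E\to C$ is proper, and it is an isomorphism where $t\ne0$. The set of points above the vertex is the zero section. On $E$ we have
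\begin{equation}\label{factor}
t=\sigma v.
\end{equation}

Let $U\subseteq X\times E$ be the preimage of $(X\times C)^{ss}$. By Proposition \ref{finite} and Lemma \ref{cone}, the smooth Deligne--Mumford stack $[U/G]$ is proper over $\A^1=\Spec k[t]$. In characteristic zero, semi-stability is compatible with restriction to closed $G$-stable subvarieties. Moreover, the $G$-invariant sections of $\cL^n$ on $X\times G/H$ are the $H$-invariant sections on $X$. We obtain two identifications:
\begin{itemize}
\item the locus $t\ne0$ in $[U/G]$ is $(X\dd H)\times\G_m$;
\item the divisor $v=0$ in $[U/G]$ is $\cZ=[(X^{ss}_G\times Z)/G]$.
\end{itemize}
In particular, $X\dd H$ is proper and Deligne--Mumford.

Now glue $[U/G]$ to $(X\dd H)\times(\P^1\setminus\{0\})$ along $(X\dd H)\times\G_m$. The result is a smooth Deligne--Mumford stack $\cY$ with morphisms
$$t:\cY\to\P^1,\qquad p:\cY\to[(X\times Z)/G].$$
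The first is flat, and it is proper because properness is local on the target. The second is induced by the projection $E\to Z$ on one chart, and by the open immersion $X\dd H\subseteq[(X\times Z)/G]$ on the other. It is smooth and representable of relative dimension one. The divisors $\cZ$ and $\cY_1=t^{-1}(1)=X\dd H$ are disjoint, and $p$ restricts to an open immersion on each of them.

\begin{lemma}\label{form}
The relative differential form
$$\eta=\frac{dt}{t(t-1)}$$
is a nowhere vanishing section of $\Omega_p(\cZ+\cY_1)$. Its residue is $1$ along $\cY_1$ and $-1$ along $\cZ$.
\end{lemma}
\begin{proof}
On the second chart, $\eta$ is the pull-back of a form on $\P^1\setminus\{0\}$. That form has no zeros, and its only pole is a simple pole at $1$ with residue $1$. On the first chart, trivialize $\cM$ locally on $Z$. Then $v$ is a coordinate on the fibres of $p$, and $\sigma$ is constant on them. By \eqref{factor},
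$$\eta=\frac{dv}{v(\sigma v-1)}.$$
Near the locus $t=0$, including the points where $\sigma=0$, this form generates $\Omega_p(\cZ)$. Its residue along $v=0$ is $-1$.
\end{proof}

\subsection{Witt classes}

\begin{proposition}\label{witt}
The equality of Theorem \ref{main} holds in $\Witt(k)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{reciprocity} to $p$, the form $\eta$, and the quadratic class $F\otimes e(T_Z)$. On $\cY_1$ this class restricts to $F\otimes e(\fg/\fh)$. Using Lemma \ref{fibre}, we find
\begin{equation}\label{open}
\int_{X\dd H}F\otimes e(\fg/\fh)=\int_\cZ F\otimes e(T_Z)=\chi_c(Z)\int_{X\dd G}F\qquad\text{in }\Witt(k).
\end{equation}

It remains to remove the boundary from $\chi_c(Z)$. For a non-empty set $I\subseteq\{1,\dots,m\}$, the intersection $D_I=\bigcap_{i\in I}D_i$ is a smooth projective $G$-variety. Let $\cY_I\subset\cY$ be the preimage of $[(X\times D_I)/G]$. It is a smooth proper stack, and it is disjoint from $\cY_1$ because $t$ vanishes on it. The restriction of $\eta$ to $\cY_I$ is $-dv/v$. Its polar divisor is $[(X^{ss}_G\times D_I)/G]$ alone. Lemma \ref{reciprocity}, applied to $\cY_I$ and the class $F\otimes e(T_{D_I})$, together with Lemma \ref{fibre}, gives
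\begin{equation}\label{boundary}
\chi_c(D_I)\int_{X\dd G}F=0\qquad\text{in }\Witt(k).
\end{equation}
Finally, the additivity in Theorem \ref{measure} yields
$$\chi_c(G/H)=\chi_c(Z)+\sum_{I\ne\emptyset}(-1)^{|I|}\chi_c(D_I).$$
Multiplying by $\int_{X\dd G}F$ and using \eqref{open} and \eqref{boundary} completes the proof.
\end{proof}

\subsection{Ranks}

\begin{proposition}\label{rank}
The two sides of the equality in Theorem \ref{main} have the same rank.
\end{proposition}
\begin{proof}
Consider the class
$$\kappa=\sum_j(-1)^j[\Omega^j_Z(\log D)]$$
in the $G$-equivariant $K$-theory of $Z$. Its restriction to $G/H$ is the class of $e(\fg/\fh)$. Its restriction to each $D_i$ is zero, because the residue is an equivariant surjection $\Omega_Z(\log D)|_{D_i}\to\OO_{D_i}$.

Since $t:\cY\to\P^1$ is flat and proper, the rank of the left side of Theorem \ref{main} is
$$\chi(\cY_1,F\cdot\kappa)=\chi(\cY_0,F\cdot\kappa),$$
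where $\cY_0$ is the fibre over $0$. By \eqref{factor} we have $\cY_0=\cZ+\cD$, where $\cD$ is the divisor of $\sigma$ on $\cY$. This gives an exact sequence
$$0\to\OO_\cD(-\cZ)\to\OO_{\cY_0}\to\OO_\cZ\to0.$$
The first term has a filtration whose quotients are line bundles on the stacks $\cY_{\{i\}}$, and $\kappa$ vanishes on these stacks. Only $\OO_\cZ$ contributes, so Lemma \ref{fibre} gives
$$\chi(\cY_0,F\cdot\kappa)=\chi(\cZ,F\cdot\kappa)=\chi_{\rm top}(G/H)\,\chi(X\dd G,F).$$
This is the rank of the right side.
\end{proof}

Propositions \ref{witt} and \ref{rank} together prove Theorem \ref{main}, and with it Corollary \ref{normalizer}.

\section{General linear groups}\label{sec-examples}

We work out the constants in the smallest case and check the formula against a known count.

\subsection{The constants}
Let $G=GL_2$, and let $T$ be the maximal torus attached to the algebra $k[x]/(x^2-d)$. Then $G/T$ is the complement of a smooth conic in a quadric surface of discriminant $d$, and $G/N$ is the complement of a smooth conic in $\P^2$. The intersection form on $H^1(\Omega^1)$ of the quadric is $\langle2\rangle+\langle-2d\rangle$, and the conic has $\chi_c=h$. Theorem \ref{measure} gives
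$$\chi_c(G/T)=\langle2\rangle+\langle-2d\rangle,\qquad\chi_c(G/N)=\langle1\rangle.$$
For a split torus the first constant is $h$, and the formula with $H=T$ retains only the rank. For $k=\R$ and $d=-1$ it is $2\langle1\rangle$, and the formula retains the signature as well. With $H=N$ the two integrals are equal over every field of characteristic zero.

\subsection{Lines on a cubic surface}
Let $V$ have dimension four, and let $G=GL_2$ act on $X=\Hom(k^2,V)$, linearized so that $X\dd G$ is the Grassmannian of lines in $\P^3$. For the split torus, $X\dd T=\P^3\times\P^3$, and the non-trivial element $w\in W$ exchanges the factors. Let $E$ be the bundle of cubic forms on the tautological plane. The Pl\"ucker bundle pulls back to $\OO(1,1)$, and the lines on a cubic surface are counted by the class $F=e(E)\otimes\OO(1,1)$.

On $X\dd T$, the bundle $E\oplus\fg/\ft$ is the sum of $\OO(3,0)$, $\OO(2,1)$, $\OO(1,-1)$ and their images under $w$. So $F\otimes e(\fg/\ft)$ is a sum of shifted line bundles indexed by the subsets $I$ of these six summands. The pairing matches $I$ with its complement. On $W$-invariants, an orbit $\{I,wI\}$ therefore belongs to a hyperbolic summand unless $wI$ is the complement of $I$.

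Four orbits remain. They are represented by $\OO(a,-4-a)[3]$ for $a=1,0,-1,-2$, and the last two have no cohomology. For $a=1$ and $a=0$ the cohomology is $\End(\Sym^aV)$, and the form is a multiple of the trace form, whose Witt class is $(\dim\Sym^aV)\langle1\rangle$. The two multiples have opposite signs, since the two subsets differ by exchanging one summand with its image under $w$. Up to the scalar that fixes the orientation, the Witt class is thus $4\langle1\rangle-\langle1\rangle=3\langle1\rangle$. In rank $27$ this is $15\langle1\rangle+12\langle-1\rangle$, the value found by Kass and Wickelgren \cite{KW}.

\section{Other subgroups of maximal rank}\label{sec-other}

We finish by deducing Amplification \ref{amp}. Here it matters that Theorem \ref{main} allows disconnected subgroups.

\begin{proof}[Proof of Amplification \ref{amp}]
Condition $(\ast)$ involves only $T$, so it also holds for the action of $H$. The identity component of $N_H$ is $T$, and so Theorem \ref{main} applies to both inclusions $N_H\subseteq G$ and $N_H\subseteq H$. In the second case we use the quadratic class $F\otimes e(\fg/\fh)$ on $[X/H]$. As representations of $N_H$ we have $\fg/\ft\cong\fg/\fh\oplus\fh/\ft$, so that $e(\fg/\ft)\cong e(\fg/\fh)\otimes e(\fh/\ft)$. Therefore
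$$\chi_c(G/N_H)\int_{X\dd G}F=\int_{X\dd N_H}F\otimes e(\fg/\ft)=\chi_c(H/N_H)\int_{X\dd H}F\otimes e(\fg/\fh).$$
The element $\chi_c(H/N_H)$ is a unit, by Ananyevskiy's theorem applied to $H$.
\end{proof}

Our arguments do not cover positive characteristic. They use resolution of singularities and the semisimplicity of representations of $G$, and they require the finite stabilizers on $\cY$ to be linearly reductive.

\begin{question}
Does Theorem \ref{main} hold in odd characteristic when $X\dd G$ and $X\dd H$ are tame Deligne--Mumford stacks?
\end{question}

\section*{Appendix: Duality on Deligne--Mumford stacks}

We collect the standard facts used in \S\ref{sec-integrals}. See \cite{Nir,Nee} for duality on stacks and \cite{Con} for the compatibilities of traces. A smooth proper Deligne--Mumford stack $\cX$ over a field $k$ of characteristic zero has a trace $\tr_\cX:H^0(\cX,\omega_\cX)\to k$ with the following properties.

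\begin{itemize}
\item[(D1)] For every perfect complex $F$, the trace gives a perfect pairing of finite-dimensional vector spaces
$$H^i(\cX,F)\times H^{-i}(\cX,F^\vee\otimes\omega_\cX)\to k.$$
\item[(D2)] If $\Delta\subset\cX$ is a smooth divisor, then $\tr_\Delta$ is the composite of $\tr_\cX$ with the connecting map $H^0(\Delta,\omega_\Delta)\to H^0(\cX,\omega_\cX)$ of the residue sequence.
\item[(D3)] A smooth projective morphism $\pi:\cX'\to\cX$ has a relative trace $R\pi_*\omega_{\cX'}\to\omega_\cX$, compatible with flat base change and the projection formula. Its composite with $\tr_\cX$ is $\tr_{\cX'}$.
\end{itemize}

Signs are normalized so that the class of a rational point of a scheme has trace $1$, which is the normalization in Theorem \ref{measure}. Over $\C$ the trace is, up to a constant depending only on the dimension, integration of top-degree forms over the orbifold. Then (D2) is the residue formula and (D3) is Fubini's theorem. Pull-back along a finite \'etale cover of degree $n$ multiplies the trace by $n$, which accounts for the scalar $1/|W|$ mentioned after Corollary \ref{normalizer}.

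\begin{thebibliography}{99}

\bibitem{Ana} A. Ananyevskiy, \emph{On the $\A^1$-Euler characteristic of the variety of maximal tori in a reductive group}, Int. Math. Res. Not. (2023).

\bibitem{AM} N. Arcila-Maya, C. Bethea, M. Opie, K. Wickelgren and I. Zakharevich, \emph{Compactly supported $\A^1$-Euler characteristic and the Hochschild complex}, Topology Appl. \textbf{316} (2022).

\bibitem{BW} T. Bachmann and K. Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{BK} W. Borho and H. Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. \textbf{54} (1979).

\bibitem{Bri} M. Brion, \emph{Cohomologie \'equivariante des points semi-stables}, J. Reine Angew. Math. \textbf{421} (1991).

\bibitem{Con} B. Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

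\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. \textbf{130} (1989).

\bibitem{FK} S. Finashin and V. Kharlamov, \emph{Abundance of 3-planes on real projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015).

\bibitem{HL} M. Harada and G. D. Landweber, \emph{The $K$-theory of abelian versus nonabelian symplectic quotients}, arXiv:math/0601294.

\bibitem{JP} R. Joshua and P. Pelaez, \emph{Additivity of the motivic trace and the motivic Euler-characteristic}, Adv. Math. \textbf{429} (2023).

\bibitem{KW} J. L. Kass and K. Wickelgren, \emph{An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. \textbf{157} (2021).

\bibitem{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

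\bibitem{Lev1} M. Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. \textbf{236} (2019).

\bibitem{Lev2} M. Levine, \emph{Atiyah--Bott localization in equivariant Witt cohomology}, arXiv:2203.13882.

\bibitem{LP} M. Levine and S. Pauli, \emph{Quadratic counts of twisted cubics}, arXiv:2206.05729.

\bibitem{LPS} M. Levine, S. Pepin Lehalleur and V. Srinivas, \emph{Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces}, Adv. Math. \textbf{441} (2024).

\bibitem{LR} M. Levine and A. Raksit, \emph{Motivic Gauss--Bonnet formulas}, Algebra Number Theory \textbf{14} (2020).

\bibitem{Mad} Z. Maddock, \emph{A ratio of integration between quotients in geometric invariant theory}, arXiv:1210.4253.

\bibitem{Mar} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

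\bibitem{Nee} A. Neeman, \emph{An improvement on the base-change theorem and the functor $f^!$}, Bull. Iranian Math. Soc. \textbf{49} (2023).

\bibitem{Nir} F. Nironi, \emph{Grothendieck duality for Deligne--Mumford stacks}, arXiv:0811.1955.

\bibitem{Thom} R. Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. \textbf{69} (1952).

\end{thebibliography}

\end{document}
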